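\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{otherl}{Lemma}
\renewcommand{\theotherl}{\Alph{otherl}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp kernel estimates and bounded projections]{Sharp kernel estimates and the optimal range of bounded projections on large weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\omega=e^{-\phi}$ be a weight on the unit disk for which $(\Delta\phi)^{-1/2}$ is comparable to a Lipschitz function vanishing at the boundary, and let $\ell$ be the asymptotic slope of $(\Delta\phi)^{-1/2}$. We prove that the Bergman projection is bounded on $L^p(\omega^{p/2})$ when $\ell\,|1-2/p|\le1$, and that the reproducing kernel decays with any power $M\le1/\ell$. Both ranges are optimal. We also find the best constant in an off-diagonal estimate valid for all strictly subharmonic $\phi$.
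\end{abstract}

\section{Introduction}

Denote by $\D$ the unit disk and by $dA=dx\,dy/\pi$ the normalized area measure. Given a weight $\omega$ (a positive integrable function on $\D$) and $1\le p\le\infty$, let $L^p(\omega^{p/2})$ be the space with norm
\[
\|f\|_p=\|f\omega^{1/2}\|_{L^p(\D,dA)},
\]
and let $A^p(\omega^{p/2})$ be its subspace of analytic functions. We write $\langle f,g\rangle=\int f\overline g\,\omega\,dA$ and $\|f\|=\|f\|_2$. If $K_z$ is the reproducing kernel of $A^2(\omega)$, the Bergman projection is $P_\omega f(z)=\langle f,K_z\rangle$. It is convenient to set
\[
\mathcal K(z,\xi)=|K_z(\xi)|\,\omega(z)^{1/2}\omega(\xi)^{1/2}.
\]

We work with the class $\mathcal L^*$ of weights $\omega=e^{-\phi}$ such that $\rho=(\Delta\phi)^{-1/2}$ is comparable to a Lipschitz function $\tau$ vanishing on $\partial\D$. Under an additional condition (E) on $\tau$, Arroussi and Pau \cite{AP} proved that
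\begin{equation}\label{poly}
\mathcal K(z,\xi)\le\frac{C}{\tau(z)\tau(\xi)}\left(\frac{\min(\tau(z),\tau(\xi))}{|z-\xi|}\right)^M
\end{equation}
for every $M$, and deduced that $P_\omega$ is bounded on $L^p(\omega^{p/2})$ for $1\le p\le\infty$. Constantin and Pel\'aez \cite{CP} obtained the boundedness for $\omega=\exp(-c/(1-|z|))$. Later, Asserda and Hichame \cite{AH} and Hu, Lv and Schuster \cite{HLS} proved, for certain subclasses of $\mathcal L^*$, that
\begin{equation}\label{expo}
\mathcal K(z,\xi)\le\frac{C}{\tau(z)\tau(\xi)}\,e^{-\sigma d_\omega(z,\xi)}
\end{equation}
with some $\sigma>0$. Here $d_\omega$ is the distance of the metric $\sqrt{\Delta\phi}\,|dz|$. The paper \cite{HLS} also treats projections and duality, and \cite{HWZ} contains analogues on the ball.

Our aim is to determine what survives on the whole of $\mathcal L^*$. The answer is governed by the asymptotic slope $\ell=\ell(\omega)<\infty$ of $\rho$ (Definition \ref{slope}), which vanishes for the weights of \cite{AP,CP,HLS}. Our main result (Theorem \ref{proj}) is that $P_\omega$ is bounded on $L^p(\omega^{p/2})$ whenever
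\begin{equation}\label{range}
\ell(\omega)\,\Big|1-\frac2p\Big|\le1 .
\end{equation}
This covers all $1\le p\le\infty$ if $\ell\le1$, and the closed interval $\frac{2\ell}{\ell+1}\le p\le\frac{2\ell}{\ell-1}$ if $\ell>1$. The reproducing formula, duality and complex interpolation hold in the same range. Likewise, \eqref{poly} holds whenever $M\ell(\omega)\le1$ (Theorem \ref{kernel}). Neither range can be enlarged, for any positive value of the slope (Theorem \ref{counter}). In particular, no $p\neq2$ is admissible for all weights in $\mathcal L^*$.

Away from the endpoints, the weighted $L^2$ inequality behind these results is an Agmon type estimate, in the tradition of \cite{Ch,De,BDS}. At the endpoints that method degenerates, and we need an additional argument. We pass from $L^2$ to $L^p$ by duality, in the spirit of Rubio de Francia \cite{RdF}. The counterexamples are built from periodic weights whose Laplacian is concentrated in masses slightly smaller than $4\pi$.

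We also prove an estimate with no regularity hypothesis (Theorem \ref{exact}): between two sets at $d_\omega$-distance $d$, the norm of $P_\omega$ is at most $1/(1+\cosh d)$, and this constant is the best possible for every $d$. The upper bound adapts the wave equation method of \cite{CGT,FT}. It gives \eqref{expo} with $\sigma=1$, while the Agmon and Combes--Thomas arguments (see \cite{BDS} and \cite[Section 7]{Fa}) lead to rates $\sigma<1$. No $\sigma>1$ is possible, even under (E) (Theorem \ref{counter2}).

As usual, $a\lesssim b$ stands for $a\le Cb$ with $C$ independent of the relevant variables, $a\asymp b$ stands for $a\lesssim b\lesssim a$, and $p'$ is the exponent conjugate to $p$.

\section{Preliminaries}

Let $\mathcal L$ be the class of positive functions $\tau$ on $\D$ such that
\begin{itemize}
\item[(A)] $\tau(z)\lesssim1-|z|$;
\item[(B)] $|\tau(z)-\tau(\xi)|\lesssim|z-\xi|$.
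\end{itemize}

\begin{Definition}
A weight $\omega=e^{-\phi}$ belongs to $\mathcal L^*$ if $\phi\in C^2(\D)$, $\Delta\phi>0$, and $\rho:=(\Delta\phi)^{-1/2}\asymp\tau$ for some $\tau\in\mathcal L$.
\end{Definition}

Our $\phi$ is the function $2\varphi$ of \cite{AP}. We put $b=\partial\db\phi=1/(4\rho^2)$. In Sections 3--5 we multiply $\tau$ by a constant so that $b\tau^2\ge2$. We fix a small $\delta>0$ and write $D_z=D(z,\delta\tau(z))$, so that $\tau\asymp\tau(z)$ on $D(z,2\delta\tau(z))\subset\D$.

\begin{Definition}\label{slope}
The slope $\ell(\omega)$ of $\omega\in\mathcal L^*$ is the infimum of the numbers $L>0$ for which there are $B>0$ and $r<1$ with
\[
\rho(z)\le B\rho(\xi)+L|z-\xi|,\qquad r<|z|<1,\quad\xi\in\D .
\]
\end{Definition}

The slope is finite by (B). The class $\mathcal E$ of \cite{AP} is defined by the condition
\begin{itemize}
\item[(E)] for every $\ep>0$ there is $c>0$ such that $\tau(z)\le\tau(\xi)+\ep|z-\xi|$ when $|z-\xi|>c\,\tau(\xi)$.
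\end{itemize}
This has to be read for $z$ outside a compact set depending on $\ep$, since otherwise letting $|\xi|\to1$ would force $\tau=0$. With that reading, $\mathcal E=\{\omega\in\mathcal L^*:\ell(\omega)=0\}$. It contains every weight with $\Delta\phi\asymp(1-|z|)^{-a}$, $a>2$.

We use the following sub-mean value inequality \cite[Lemma 2.2]{PP}; for its local form, see the remark following it in \cite[Section 2]{AP}.

\begin{otherl}\label{mean}
If $\omega\in\mathcal L^*$, $0<p<\infty$ and $f$ is analytic on $D_z$, then
\[
|f(z)|^p\omega(z)^{p/2}\lesssim\tau(z)^{-2}\int_{D_z}|f|^p\omega^{p/2}\,dA .
\]
\end{otherl}

For an open set $U\ni z$, let $K_z^U$ be the reproducing kernel of $A^2(U,\omega)$, extended by zero. Then $P_\omega K_z^U=K_z$, and Lemma \ref{mean} gives
\begin{equation}\label{local}
\|K_z^{D_z}\|\lesssim\tau(z)^{-1}\omega(z)^{-1/2}.
\end{equation}
By the mean value property, $K_z$ is also the projection of a bounded function with compact support, namely a multiple of $1_{D_z}/\omega$.

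Let $\vartheta w=-\partial w+w\,\partial\phi$ be the formal adjoint of $\db$. On any plane domain, with $\phi\in C^2$ and $b>0$, integration by parts gives
\begin{equation}\label{BK}
\langle\vartheta w,\vartheta y\rangle=\langle\db w,\db y\rangle+\langle bw,y\rangle,\qquad w,y\in C_c^\infty .
\end{equation}
Since $\vartheta C_c^\infty$ is dense in $A^2(\omega)^\perp$, this implies H\"ormander's inequality
\begin{equation}\label{Hor}
\|f-P_\omega f\|\le\|b^{-1/2}\db f\|,\qquad f\in L^2(\omega).
\end{equation}

For $\omega\in\mathcal L^*$, let $\mathcal H$ be the space of functions $w$ with $w/\tau\in L^2(\omega)$ and $\db w\in L^2(\omega)$. By (A) there are cutoffs $\chi_n\in C_c^\infty(\D)$, $0\le\chi_n\le1$, eventually equal to $1$ on each compact set, with $|\nabla\chi_n|\lesssim1/\tau$. Hence $C_c^\infty(\D)$ is dense in $\mathcal H$. It follows that \eqref{BK} holds on $\mathcal H$, that $\|\vartheta w\|\asymp\|\db w\|+\|w/\tau\|$, that $\vartheta\mathcal H=A^2(\omega)^\perp$, and that
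\begin{equation}\label{parts}
\langle\vartheta w,g\rangle=\langle w,\db g\rangle\qquad\text{if } w\in\mathcal H\text{ and } g,\ \tau\db g\in L^2(\omega).
\end{equation}

\section{Estimates for reproducing kernels}

We begin with the extension of \cite[Theorem 3.1]{AP} to all of $\mathcal L^*$.

\begin{theorem}\label{kernel}
Let $\omega\in\mathcal L^*$ and $M>0$. If $M\ell(\omega)\le1$, then \eqref{poly} holds.
\end{theorem}

The proof rests on a weighted inequality which will also give the results on projections. For $\gamma>1$ and a finite positive measure $\mu$ on $\D$, put
\[
S_\mu(z)=\int_\D\frac{\tau(\xi)^{2\gamma-2}}{(\tau(\xi)+|z-\xi|)^{2\gamma}}\,d\mu(\xi).
\]
Because $\gamma>1$, we have $\int_\D S_\mu\,dA\lesssim\mu(\D)$.

\begin{proposition}\label{weighted}
Let $\omega\in\mathcal L^*$ and $\kappa>0$, with $\kappa\ell(\omega)\le1$. There are $\gamma>1$ and $C>0$ such that, for every $\mu$ and every $f\in L^2(\omega)$,
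\[
\int_\D\Big(|P_\omega f|^2+\frac{|v|^2}{\tau^2}\Big)S_\mu^\kappa\,\omega\,dA\le C\int_\D|f|^2S_\mu^\kappa\,\omega\,dA,
\]
where $v\in\mathcal H$ is defined by $\vartheta v=f-P_\omega f$.
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\mu\neq0$ has compact support. Let $0<\ep<1$, to be fixed at the end. In this proof the implicit constants depend only on $\omega$ and $\kappa$, while $C_\ep$ may also depend on $\ep$.

\emph{Step 1: the multiplier.} By Definition \ref{slope} and the Cauchy--Schwarz inequality, we can choose $L>\ell(\omega)$, $1<\gamma\le2$, $B\ge1$ and $r<1$ such that $(\kappa\gamma L)^2\le1+\ep$ and
\[
t=t(z,\xi):=B^2\rho(\xi)^2+|z-\xi|^2\ge\rho(z)^2/L^2,\qquad|z|>r .
\]
By (B), $t\gtrsim\tau(z)^2$ for all $z$ and $\xi$. Set
\[
S(z)=\int_\D\tau(\xi)^{2\gamma-2}\,t^{-\gamma}\,d\mu(\xi),\qquad\psi=\frac\kappa2\log S .
\]
Then $C_\ep^{-1}S_\mu\le S\le C_\ep S_\mu$, and $\psi$ is smooth and bounded. Since $|\nabla^j(t^{-\gamma})|\lesssim t^{-\gamma-j/2}$ for $j=1,2$, and since $C_\ep^{-1}\le t$ for $|z|\le r$ while $t\le C_\ep$ everywhere,
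\begin{equation}\label{rough}
|\nabla\psi|^2+|\nabla^2\psi|\lesssim\tau^{-2},\qquad\sup_{|z|\le r}\psi\le\inf_\D\psi+C_\ep .
\end{equation}
For fixed $z$, let $\mathbb E$ denote the mean with respect to the probability measure $S^{-1}\tau(\xi)^{2\gamma-2}t^{-\gamma}d\mu(\xi)$, and let $X=-\gamma\,\overline{(z-\xi)}/t$. Then
\[
\partial\log S=\mathbb EX,\qquad\partial\db\log S=\big(\mathbb E|X|^2-|\mathbb EX|^2\big)-\gamma\,\mathbb E\big(B^2\rho(\xi)^2t^{-2}\big).
\]
Thus $|\partial\log S|^2+|\partial\db\log S|\le\gamma^2\,\mathbb E(1/t)$, which gives
\begin{equation}\label{fine}
|\partial\psi|^2+\frac\kappa2|\partial\db\psi|\le(1+\ep)\,b,\qquad|z|>r .
\end{equation}

Put $h=e^\psi f$, $G=e^\psi P_\omega f$ and $w=e^\psi v\in\mathcal H$. Then
\begin{equation}\label{G}
G=h-\vartheta w-w\,\partial\psi,\qquad\db G=G\,\db\psi ,
\end{equation}
and so, by \eqref{parts},
\begin{equation}\label{orth}
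\langle G,\vartheta y\rangle=\langle G,y\,\partial\psi\rangle,\qquad y\in\mathcal H .
\end{equation}
Define $m=\big|b-|\partial\psi|^2\big|+|\partial\db\psi|$, so that $m\lesssim\tau^{-2}$, and let
\[
N=\|\vartheta w\|,\qquad R^2=\|h\|^2+\|\db w\|^2+\|\sqrt m\,w\|^2 .
\]
Both are finite, and $\|G\|\lesssim\|h\|+N$. It suffices to prove $N\le C_\ep\|h\|$ for one value of $\ep$.

\emph{Step 2: the energy estimate.} Take $y=w$ in \eqref{orth}, insert \eqref{G} and take real parts. By \eqref{BK},
\[
\|\db w\|^2+\int_\D\big(b-|\partial\psi|^2\big)|w|^2\omega\,dA=\operatorname{Re}\langle h,\vartheta w-w\,\partial\psi\rangle\lesssim\|h\|N .
\]
From \eqref{rough} and \eqref{fine},
\[
\frac{\kappa}{\kappa+2}\,m\le b-|\partial\psi|^2+2\ep b+Cb\,1_{\{|z|\le r\}} .
\]
Moreover $\|\sqrt b\,v\|\le\|\vartheta v\|\le\|f\|$, so the second part of \eqref{rough} yields $\int_{|z|\le r}b|w|^2\omega\,dA\le C_\ep\|h\|^2$. Therefore
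\begin{equation}\label{energy}
R^2\lesssim\|h\|N+\ep N^2+C_\ep\|h\|^2 .
\end{equation}

\emph{Step 3: $N\lesssim R$.} This is the point of the proof, since $m$ may be much smaller than $b$ in the critical case. For $y\in\mathcal H$, formulas \eqref{orth}, \eqref{G}, \eqref{BK} and \eqref{parts} give
\begin{align*}
\langle G+w\,\partial\psi,\,y\,\partial\psi\rangle={}&\langle h,\vartheta y\rangle-\langle\db w,\db y+y\,\db\psi\rangle\\
&-\big\langle(b-|\partial\psi|^2+\partial\db\psi)w,y\big\rangle .
\end{align*}
Since $\|\tau mw\|\lesssim R$, we obtain
\begin{equation}\label{star}
|\langle G+w\,\partial\psi,\,y\,\partial\psi\rangle|\lesssim R\,\|\vartheta y\| .
\end{equation}
Consider the locally Lipschitz functions
\[
q=\frac{\tau^2\,\db\psi}{\max(1,\tau^2|\partial\psi|^2)},\qquad\lambda=q\,\partial\psi=\min(1,\tau^2|\partial\psi|^2).
\]
By (B) and \eqref{rough}, $|q|\le\tau$, $|\nabla q|\lesssim1$, $|\nabla\lambda|\lesssim1/\tau$ and $\tau|\partial\psi|\lesssim\sqrt\lambda$. Where $\lambda<1$ we have $m\ge b-\tau^{-2}\ge\tau^{-2}$, and $\nabla\lambda=0$ almost everywhere on $\{\lambda=1\}$. Hence $|\nabla\lambda|\lesssim\tau m$ almost everywhere.

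By \eqref{BK}, $N^2\le R^2+\|w\,\partial\psi\|^2$. By \eqref{star} with $y=w$, we have $\|w\,\partial\psi\|^2\lesssim RN+N\|\sqrt\lambda\,G\|$. Thus
\begin{equation}\label{NG}
N\lesssim R+\|\sqrt\lambda\,G\| .
\end{equation}
Next take $y=qG$. As $\db y=(\db q+q\,\db\psi)G$, we have $y\in\mathcal H$ and $\|\vartheta y\|\lesssim\|G\|$. So \eqref{star} gives
\[
\big|\langle G,\lambda G\rangle+\langle w\,\partial\psi,\lambda G\rangle\big|\lesssim R\|G\| .
\]
On the other hand, pairing \eqref{G} with $\lambda G$ and using \eqref{parts},
\[
\big|\langle G,\lambda G\rangle+2\langle w\,\partial\psi,\lambda G\rangle\big|=\big|\langle h,\lambda G\rangle-\langle w,G\,\db\lambda\rangle\big|\lesssim R\|G\| .
\]
Eliminating $\langle w\,\partial\psi,\lambda G\rangle$, we find $\|\sqrt\lambda\,G\|^2\lesssim R\|G\|\lesssim R(R+N)$. Together with \eqref{NG}, this proves $N\lesssim R$.

Now \eqref{energy} reads $N^2\le C(\|h\|N+\ep N^2)+C_\ep\|h\|^2$ with $C$ independent of $\ep$. Choosing $\ep<1/(2C)$ ends the proof.
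\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Apply the proposition with $\kappa=M$, with $f=K_z^{D_z}$, and with $\mu$ the point mass $\tau(\xi)^2$ at $\xi$. Then $S_\mu\asymp1$ on $D_\xi$, and $S_\mu\lesssim\big(1+|z-\xi|/\tau(\xi)\big)^{-2\gamma}$ on $D_z$. By Lemma \ref{mean} and \eqref{local},
\[
\tau(\xi)^2|K_z(\xi)|^2\omega(\xi)\lesssim\int_\D|P_\omega f|^2S_\mu^M\omega\,dA\lesssim\frac{\big(1+|z-\xi|/\tau(\xi)\big)^{-2\gamma M}}{\tau(z)^2\omega(z)} .
\]
Since $\gamma>1$ and $\mathcal K$ is symmetric, \eqref{poly} follows.
\end{proof}

\subsection{An estimate without regularity assumptions}

\begin{theorem}\label{exact}
Let $\Omega$ be a plane domain and $\omega=e^{-\phi}$, where $\phi\in C^2(\Omega)$ and $\Delta\phi>0$. If $U,V\subset\Omega$ are open and $d_\omega(U,V)\ge d>0$, then
\[
\|1_UP_\omega1_V\|\le\frac1{1+\cosh d},\qquad|K_z(\xi)|\le\frac{\|K_z^U\|\,\|K_\xi^V\|}{1+\cosh d}\quad(z\in U,\ \xi\in V).
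\]
For every $d$ the constant is the best possible in both inequalities, even for $\Omega=\D$ and $\omega\in\mathcal E$.
\end{theorem}

\begin{proof}
As $K_z(\xi)=\langle K_z^U,P_\omega K_\xi^V\rangle$, the first inequality implies the second. Let $T=b^{-1/2}\db$ on its maximal domain in $L^2(\omega)$, and consider the self-adjoint operator $\mathcal D=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$.

The function $\psi=\min(d_\omega(\cdot,V),d)$ satisfies $|\db\psi|^2\le b$. Hence, for $\nu>0$, multiplication by $e^{\pm\nu\psi}$ preserves the domains of $T$ and $T^*$, and $e^{\nu\psi}\mathcal De^{-\nu\psi}$ differs from $\mathcal D$ by an operator of norm at most $\nu$. By the bounded perturbation theorem for groups, $\|e^{\nu\psi}e^{it\mathcal D}e^{-\nu\psi}\|\le e^{\nu|t|}$. Letting $\nu\to\infty$, we get $1_Ue^{it\mathcal D}1_V=0$ for $|t|<d$.

For $0<s<d$, the even entire function $g(x)=\cos(s\sqrt{x^2-1})$ has exponential type $s$ and is bounded on $\mathbb R$. Applying the Paley--Wiener theorem to $g(x)(\sin\ep x/\ep x)^2$ and letting $\ep\to0$, we obtain $1_Ug(\mathcal D)1_V=0$. On the first summand, $\mathcal D^2=T^*T$ vanishes on $A^2(\omega)$ and is at least $1$ on its orthogonal complement, by \eqref{Hor}. As $g(0)=\cosh s$ and $|g(x)|\le1$ for $|x|\ge1$, the operator $(1+\cosh s)P_\omega-g(\mathcal D)$ has norm at most $1$ on that summand. Therefore $(1+\cosh s)\|1_UP_\omega1_V\|\le1$, and we let $s\to d$.

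To prove optimality, define $\theta\in(0,\pi/2)$ by $\cos\theta=1/\cosh(d/2)$, and put $c=2\cot\theta$, $x_0=\theta/c$. Let
\[
W(x)=\cos cx\quad(|x|\le x_0),\qquad W(x)=e^{-2(|x|-x_0)}\cos\theta\quad(|x|\ge x_0).
\]
This function is $C^1$ and log-concave, with $\int_{\mathbb R}W=1/\cos\theta$ and $\int_{x_0}^\infty W=\frac12\cos\theta$. With $x=\log|\zeta|$ and $\zeta=(z-1)/(z+1)$, set
\[
\omega_*(z)=e^{-\phi_*(z)}=W(x)\,|z^2-1|^{-2}.
\]
Then $\phi_*$ extends to a subharmonic function on $\C$, locally of class $C^{1,1}$. Since $\omega_*\asymp|z|^{-4}$ at infinity, $A^2(\C,\omega_*)$ consists of the constants.

Take the disks $U=\{x<-x_0\}\ni1$ and $V=\{x>x_0\}\ni-1$. The measure $\omega_*dA$ is radial in $\zeta$, with density proportional to $W$ in the variable $x$. So $K_1^U$ and $K_{-1}^V$ are constant on $U$ and $V$, and
\[
\frac{K_1(-1)}{\|K_1^U\|\,\|K_{-1}^V\|}=\frac{\int_U\omega_*\,dA}{\int_\C\omega_*\,dA}=\frac{\cos^2\theta}2=\frac1{1+\cosh d}.
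\]
The Lipschitz function $u=\int_0^xc\sec(ct)1_{\{|t|<x_0\}}\,dt$ equals $-d/2$ on $U$ and $d/2$ on $V$, and $|\nabla u|^2=\Delta\phi_*$ almost everywhere.

Let $\eta_n$ be a smooth radial approximate identity, and define $\phi_n=\phi_**\eta_n+n/(n^2-|z|^2)$ on $\{|z|<n\}$. After a dilation, $e^{-\phi_n}$ is a weight in $\mathcal E$. Since $|\nabla(u*\eta_n)|^2\le\Delta\phi_n$, the corresponding distance between $U$ and $V$ is at least $d-o(1)$. Since $\phi_n\to\phi_*$ locally uniformly, the norms of the local kernels converge. The kernels $K_1^n$ then form a normal family, whose limits lie in $A^2(\C,\omega_*)$ and so are constant. Finally $K_1^n(1)\ge1/\int_\C\omega_*\,dA$, because $\phi_n\ge\phi_*$. Hence $\liminf|K_1^n(-1)|\ge K_1(-1)$. Running the construction with values slightly larger than $d$ proves optimality.
\end{proof}

\begin{coro}\label{rate}
Every $\omega\in\mathcal L^*$ satisfies \eqref{expo} with $\sigma=1$.
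\end{coro}

\begin{proof}
The disks $D_z$ have bounded $d_\omega$-diameter. Take $U=D_z$, $V=D_\xi$ and use \eqref{local}. If $d_\omega(U,V)=0$, use the Cauchy--Schwarz inequality instead of the theorem.
\end{proof}

\section{Bounded projections and the reproducing formula}

For $p\ne1,\infty$ we cannot rely on the absolute value of the kernel, as in \cite{AP}. We use instead the freedom in the choice of $\mu$ in Proposition \ref{weighted}.

\begin{theorem}\label{proj}
Let $\omega\in\mathcal L^*$ and $1\le p\le\infty$. If $\ell(\omega)|1-2/p|\le1$, then $P_\omega:L^p(\omega^{p/2})\to A^p(\omega^{p/2})$ is bounded.
\end{theorem}

\begin{proof}
Suppose first that $2<p\le\infty$, and put $\kappa=1-2/p$. Let $f\in L^p(\omega^{p/2})\subset L^2(\omega)$. Take $g\ge0$ with $\int_\D g^{1/\kappa}dA=1$, and set $d\mu=g^{1/\kappa}dA$. The set $E_z=\{\xi:z\in D_\xi\}$ has bounded measure with respect to $\tau^{-2}dA$, so H\"older's inequality gives
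\[
\int_{E_z}g\,\frac{dA}{\tau^2}\lesssim\Big(\int_{E_z}\frac{d\mu}{\tau^2}\Big)^\kappa\lesssim S_\mu(z)^\kappa .
\]
By Lemma \ref{mean}, Fubini's theorem and Proposition \ref{weighted},
\begin{align*}
\int_\D|P_\omega f|^2\omega\,g\,dA&\lesssim\int_\D|P_\omega f|^2S_\mu^\kappa\,\omega\,dA\lesssim\int_\D|f|^2S_\mu^\kappa\,\omega\,dA\\
&\le\|f\|_p^2\Big(\int_\D S_\mu\,dA\Big)^\kappa\lesssim\|f\|_p^2 .
\end{align*}
As $1/\kappa$ is conjugate to $p/2$, the supremum over $g$ gives $\|P_\omega f\|_p\lesssim\|f\|_p$.

If $1\le p<2$, then $p'$ also satisfies \eqref{range}. By self-adjointness, $\|P_\omega f\|_p\lesssim\|f\|_p$ on the dense subspace $L^2(\omega)$. The continuous extension is still given by $\langle f,K_z\rangle$. Indeed, $K_z$ is the projection of a bounded function with compact support, and so $\|K_z\|_{p'}<\infty$.
\end{proof}

\begin{theorem}\label{repro}
Let $\omega\in\mathcal L^*$ and let $p$ satisfy \eqref{range}. If $f\in A^p(\omega^{p/2})$ and $g\in L^{p'}(\omega^{p'/2})$, then $\langle f,g\rangle=\langle f,P_\omega g\rangle$. In particular, $f=P_\omega f$.
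\end{theorem}

\begin{proof}
If $p\ge2$, then $f\in A^2(\omega)$. The identity holds for $g\in L^2(\omega)$, and extends by density and Theorem \ref{proj}.

Let $p<2$ and $f\ne0$. Put $\kappa=2/p-1$ and $d\mu=|f|^p\omega^{p/2}dA$. By Lemma \ref{mean}, $|f|^p\omega^{p/2}\lesssim S_\mu$, and hence $\int|f|^2S_\mu^{-\kappa}\omega\,dA<\infty$. By H\"older's inequality, $\int|g|^2S_\mu^\kappa\omega\,dA<\infty$. Write $g-P_\omega g=\vartheta v$ with $v\in\mathcal H$. Proposition \ref{weighted} and the Cauchy--Schwarz inequality show that $|f|\,(|\vartheta v|+|v|/\tau)\,\omega$ is integrable. As $f$ is analytic,
\[
0=\langle f,\vartheta(\chi_nv)\rangle=\langle f,\chi_n\vartheta v-v\,\partial\chi_n\rangle\longrightarrow\langle f,\vartheta v\rangle .
\]
For the last assertion, take for $g$ the multiple of $1_{D_z}/\omega$ with $P_\omega g=K_z$.
\end{proof}

\section{Complex interpolation and duality}

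\begin{theorem}
Let $\omega\in\mathcal L^*$.
\begin{itemize}
\item[(i)] If $p_0<p_1$ satisfy \eqref{range}, $0<\theta<1$ and $1/p=(1-\theta)/p_0+\theta/p_1$, then $[A^{p_0}(\omega^{p_0/2}),A^{p_1}(\omega^{p_1/2})]_\theta=A^p(\omega^{p/2})$.
\item[(ii)] If $p<\infty$ satisfies \eqref{range}, the pairing $\langle\cdot,\cdot\rangle$ identifies the dual of $A^p(\omega^{p/2})$ with $A^{p'}(\omega^{p'/2})$, with equivalent norms.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{proj} and \ref{repro}, the spaces in (i) are the ranges of one bounded projection on an interpolation scale of Lebesgue spaces. This proves (i).

In (ii), the Hahn--Banach theorem represents a functional by some $g\in L^{p'}(\omega^{p'/2})$ of the same norm, and Theorem \ref{repro} allows us to replace $g$ by $P_\omega g$. An analytic representative $G$ is unique, since $K_z\in A^p(\omega^{p/2})$ and $G(z)=\langle G,K_z\rangle$.
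\end{proof}

\section{Sharpness of the results}

\begin{theorem}\label{counter}
Let $L,\kappa>0$ with $\kappa L>1$. There is a bounded weight $\omega\in\mathcal L^*$ with $\ell(\omega)\le L$ such that \eqref{poly} fails for $M=\kappa$, and $P_\omega$ is unbounded on $L^p(\omega^{p/2})$ whenever $|1-2/p|\ge\kappa$.
\end{theorem}

\begin{theorem}\label{counter2}
For every $\sigma>1$ there is $\omega\in\mathcal E$, comparable to $\exp(-1/(1-|z|^2))$, for which \eqref{expo} fails.
\end{theorem}

We need two lemmas. The first provides a periodic weight with a slowly decaying kernel. Its proof is a Floquet computation with theta functions, of the kind used for periodic magnetic fields in \cite{DN}. We write $z=x+iy$.

\begin{lemma}\label{periodic}
Let $\sigma>1$. For all small $\alpha>0$ there are a number $0<s<\sigma\sqrt{4\pi\alpha}$ and a smooth function $\Phi=2\pi x^2+g$, with $g$ periodic under $\mathbb Z+i\mathbb Z$ and $\Delta\Phi\ge4\pi\alpha$, having the following property. If $X=\C$ or $X=\C/iN\mathbb Z$ with $N\in\mathbb N$, and $k$ is the reproducing kernel of $A^2(X,e^{-\Phi})$ at $0$, then
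\[
\int_X|k|\,e^{sx-\Phi/2}\,dA=\infty .
\]
\end{lemma}

\begin{proof}
Let $e_n(z)=e^{2\pi nz-\pi n^2}$, so that
\begin{equation}\label{en}
|e_n(z)|e^{-\pi x^2}=e^{-\pi(x-n)^2},\qquad e_n(z+1)=e^{\pi+2\pi z}e_{n-1}(z).
\end{equation}
The theta function $\Theta=\sum_{n\in\mathbb Z}e_n$ has exactly one zero in $Q=[0,1]^2$, a simple one at $z_0=(1+i)/2$. For real $a$, the function
\[
H_a(z)=\Theta(z+a)\,\overline{\Theta(z-a)}\,e^{-2\pi x^2}
\]
is doubly periodic, and $H_{-a}(z)=H_a(\bar z)=\overline{H_a(z)}$. Hence $\operatorname{Re}H_a=H_0+a^2J(a,z)$ with $J$ continuous. With $c=|\Theta'(z_0)|^2e^{-\pi/2}$, we have $J(0,z_0)=-c$ and $H_0\sim c|z-z_0|^2$ as $z\to z_0$.

As $\alpha\to0$, the measures $\alpha H_0^{\alpha-1}dx\,dy$ on $Q$ converge weakly to the point mass $\pi/c$ at $z_0$. So, for $a_\alpha=\sigma\sqrt{\alpha/\pi}$,
\begin{align*}
\int_QH_{a_\alpha}H_0^{\alpha-1}dx\,dy&=\int_QH_0^\alpha\,dx\,dy+\frac{\sigma^2}\pi\int_QJ(a_\alpha,z)\,\alpha H_0^{\alpha-1}dx\,dy\\
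&\longrightarrow1-\sigma^2<0 .
\end{align*}
Fix $\alpha$ so small that the left side is negative. Let $g$ be the convolution of $g_0=(1-\alpha)\log H_0$ with a smooth radial probability density of small support. Since $\Delta g_0\ge-4\pi(1-\alpha)$, we have $\Delta\Phi\ge4\pi\alpha$ and $g\ge g_0-C$. The function
\[
\Gamma(a)=\int_QH_ae^{-g}\,dA
\]
is real and continuous, and $\Gamma(0)>0$. By dominated convergence, $\Gamma(a_\alpha)<0$ if the support is small enough. Choose $a\in(0,a_\alpha)$ with $\Gamma(a)=0$, and put $s=2\pi a<\sigma\sqrt{4\pi\alpha}$.

Let $F(z)=\Theta(z+a)=\sum_ne^{sn}e_n(z)$ and $\Sigma=\mathbb R\times[0,1]$. Cutting $\Sigma$ into translates of $Q$ and using \eqref{en}, we get
\begin{equation}\label{null}
\sum_ne^{sn}|e_n|e^{-\Phi/2}\lesssim e^{sx},\qquad\int_\Sigma F\,\overline{e_n}\,e^{-\Phi}dA=e^{sn}\Gamma(a)=0 .
\end{equation}

Suppose that the integral in the statement is finite. The kernel $k$ reproduces each $e_n$ at $0$. On the cylinder this is clear. On $\C$, apply it to $e^{\ep z^2}e_n$ and let $\ep\to0$, using $|e^{\ep z^2}e_n|e^{-\Phi/2}\le C_ne^{sx}$ for $0<\ep<1$. By \eqref{null} we may sum over $n$, so that
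\[
\int_XF\,\overline k\,e^{-\Phi}dA=F(0)>0 .
\]
Now let $G(z)=\sum_mk(z+im)$, where $m$ runs over $\mathbb Z$ or $\mathbb Z/N\mathbb Z$. This is an entire function of period $i$, and $\int_\Sigma|G|e^{sx-\pi x^2}dA<\infty$. Write $G=\sum c_ne_n$. Then $|c_n|e^{-\pi(x-n)^2}\le e^{-\pi x^2}\int_0^1|G|\,dy$, and integration over $n<x<n+1$ gives $\sum|c_n|e^{sn}<\infty$. As $\int_\Sigma|Fe_n|e^{-\Phi}dA\lesssim e^{sn}$, we may integrate term by term:
\[
\int_XF\,\overline k\,e^{-\Phi}dA=\int_\Sigma F\,\overline G\,e^{-\Phi}dA=0 .
\]
This is a contradiction.
\end{proof}

The second lemma transfers estimates from the disk to a model domain $\Omega_*$. Let $\omega_*=e^{-\phi_*}$ be smooth on $\Omega_*$, with $\Delta\phi_*>0$ and $d_{\omega_*}$ complete. Suppose that open sets $O_j$ increase to $\Omega_*$, that maps $\Lambda_j(\zeta)=a_j+r_j\zeta$, $r_j>0$, send $O_j$ into $\D$, and that
\begin{equation}\label{copy}
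\omega_*=r_j^2\,|h_j|^2\,\omega\circ\Lambda_j\quad\text{on }O_j,
\end{equation}
with $h_j$ analytic and zero-free. Let $\mathcal K_*$ be the analogue of $\mathcal K$ for $\omega_*$.

\begin{lemma}\label{transfer}
Let $\omega\in\mathcal L^*$ satisfy \eqref{copy}.
\begin{itemize}
\item[(i)] If $P_\omega$ is bounded on $L^p(\omega^{p/2})$, then the reproducing kernels of $A^2(\omega_*)$ belong to $L^q(\Omega_*,\omega_*^{q/2})$ for $q=p$ and $q=p'$.
\item[(ii)] If $r_j^2\,\mathcal K(\Lambda_j\zeta,\Lambda_j\zeta')\le C$ on a product of two disks for all large $j$, then $\mathcal K_*\le C$ on that product.
\end{itemize}
\end{lemma}

\begin{proof}
The map $J_jf=(h_jf)\circ\Lambda_j^{-1}$ is an isometry of $L^2(O_j,\omega_*)$ into $L^2(\omega)$. Let $f$ be bounded with compact support, and let $\ep>0$. By completeness there is a Lipschitz function $0\le\chi\le1$ with compact support, equal to $1$ on the support of $f$, with $|\db\chi|^2\le\ep^2\partial\db\phi_*$.

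Put $G=P_{\omega_*}f$. For large $j$, inequality \eqref{Hor} shows that $J_j(\chi G)$ is within $\ep\|G\|$ of $A^2(\omega)$. Thus
\[
\|G\|^2=\langle J_jf,J_j(\chi G)\rangle\le\|P_\omega J_jf\|\,\|G\|+\ep\|f\|\,\|G\| .
\]
The same argument with the two weights interchanged gives $\|P_\omega J_jf\|\le\|G\|+\ep\|f\|$. Hence $\|P_\omega J_jf\|\to\|P_{\omega_*}f\|$. By polarization,
\[
\langle P_\omega J_jf,J_jg\rangle\longrightarrow\langle P_{\omega_*}f,g\rangle
\]
for bounded $f,g$ with compact support. Also $\|J_jf\|_q=r_j^{2/q-1}\|f\|_q$.

Under (i) we obtain $|\langle P_{\omega_*}f,g\rangle|\lesssim\|f\|_p\|g\|_{p'}$, and each kernel is the projection of such a function. Under (ii) we obtain $|\langle P_{\omega_*}f,g\rangle|\le C\|f\|_1\|g\|_1$ for $f,g$ supported in the two disks. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The model.} Apply Lemma \ref{periodic} with $\sigma=\kappa L$ and $\alpha=\pi/(NL)^2$, where $N$ is a large integer. Then $s<2\pi\kappa/N$. The map $\zeta=e^{2\pi z/N}$ identifies $X=\C/iN\mathbb Z$ with $\Omega_*=\C\setminus\{0\}$. Put $\omega_*(\zeta)=e^{-\Phi(z)}|dz/d\zeta|^2$. Its reproducing kernel at $1$ is $k(z)$, and
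\[
(L|\zeta|)^{-2}\le\Delta\phi_*(\zeta)\lesssim|\zeta|^{-2}.
\]

\emph{The weight.} Let $\phi_0=c/(1-|z|^2)$, with $c\ge1$ so large that $\rho_0=(\Delta\phi_0)^{-1/2}$ has Lipschitz constant at most $L/2$. For $j\ge3$ choose points $a_j\in(0,1)$ tending rapidly to $1$, and set
\[
R_j=\frac{\rho_0(a_j)}{2L},\qquad r_j=\frac{R_j}j,\qquad B_j=D(a_j,4R_j).
\]
As $R_j\asymp(1-a_j)^{3/2}$, the disks $B_j$ can be taken disjoint and relatively compact in $\D$, with $\rho_0\asymp R_j$ on $B_j$. Define
\[
\tau(z)=\min\Big\{\rho_0(z),\ \inf_jL\max\big(|z-a_j|,\,r_j/j\big)\Big\}.
\]
Then $\tau\in\mathcal L$ is $L$-Lipschitz and equals $\rho_0$ outside $\bigcup B_j$. Moreover $\tau(\Lambda_j\zeta)=Lr_j\max(|\zeta|,1/j)$ for $|\zeta|\le j$.

Let $O_j=\{2/j<|\zeta|<j/2\}$. Take smooth functions $0\le\chi_j\le1$, equal to $1$ on $O_j$ and supported in $\{1/j<|\zeta|<j\}$. Fix a smooth $\eta\ge0$ supported in $\D$ with $\int\eta\,dx\,dy=1$. Define $\beta=\tau^{-2}$ outside the disks $\Lambda_j(\{|\zeta|<j\})$, and on them
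\[
\beta(\Lambda_j\zeta)=\tau(\Lambda_j\zeta)^{-2}+r_j^{-2}\Big[\chi_j(\zeta)\big(\Delta\phi_*(\zeta)-(L|\zeta|)^{-2}\big)+m_jj^2\eta(j\zeta)\Big].
\]
Here $m_j\in[0,4\pi)$ is chosen so that $\int_{D(a_j,r_j)}\beta\,dx\,dy$ is congruent modulo $4\pi$ to the flux of $\nabla\phi_*$ through the unit circle. The function $\beta$ is locally Lipschitz, and $\tau^{-2}\le\beta\lesssim\tau^{-2}$.

Let $u_j\ge0$ be the Green potential in $\D$ of $\nu_j=(\beta-\Delta\phi_0)1_{B_j}$, so that $\Delta u_j=-\nu_j$. We have $0\le\nu_j\le C_jR_j^{-2}$, with $C_j$ independent of $a_j$. Put $t=1-a_j$. From
\[
\log\Big|\frac{1-\bar\xi z}{z-\xi}\Big|\le\min\Big\{\log\frac2{|z-\xi|},\ \frac{2(1-|z|)(1-|\xi|)}{|z-\xi|^2}\Big\}
\]
we get $u_j\lesssim C_j\log(1/t)$ on $\D$, and $u_j\lesssim C_j\sqrt t$ where $1-|z|\ge\sqrt t$. Now $\phi_0\ge1$ everywhere, and $\phi_0\ge1/(2\sqrt t)$ where $1-|z|<\sqrt t$. So we can take $a_j$ close enough to $1$ to have $u_j\le2^{-j}\phi_0$.

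Then $\phi=\phi_0-\sum u_j$ is a positive $C^2$ function with $\Delta\phi=\beta$. The weight $\omega=e^{-\phi}$ is bounded and belongs to $\mathcal L^*$. Since $\rho\le\tau\lesssim\rho$ and $\tau$ is $L$-Lipschitz, $\ell(\omega)\le L$. On $O_j$, the function $\phi\circ\Lambda_j-\phi_*$ is harmonic with flux in $4\pi\mathbb Z$. Hence \eqref{copy} holds.

\emph{Conclusion.} Suppose that $P_\omega$ is bounded on $L^p(\omega^{p/2})$, where $|1-2/p|\ge\kappa$, and let $q=\min(p,p')$. Lemma \ref{transfer}(i) and a change of variables give
\[
k\,e^{-\Phi/2}\,e^{2\pi(2/q-1)x/N}\in L^q(X,dA).
\]
Suppose instead that \eqref{poly} holds with $M=\kappa$. Lemma \ref{transfer}(ii) gives $\mathcal K_*(1,\zeta)\lesssim|\zeta|^{-1-\kappa}$ for $|\zeta|>2$. That is, $|k|e^{-\Phi/2}\lesssim e^{-2\pi\kappa x/N}$ for large $x$.

In either case $|k|e^{sx-\Phi/2}$ is integrable over $X\cap\{x>0\}$, because $s<2\pi\kappa/N$. It is integrable over $X\cap\{x<0\}$ by the Cauchy--Schwarz inequality. This contradicts Lemma \ref{periodic}.
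\end{proof}

\begin{proof}[Proof of Theorem \ref{counter2}]
Take $\alpha$, $s$ and $\Phi=2\pi x^2+g$ from Lemma \ref{periodic}, and let $\omega_*=e^{-\Phi}$ on $\Omega_*=\C$. Put $\phi_0=1/(1-|z|^2)$ and $r_j^2=4\pi/\Delta\phi_0(a_j)$. The third derivatives of $\phi_0\circ\Lambda_j$ tend to zero on compact sets as $a_j\to1$. So we can choose $a_j$ such that the disks $\Lambda_j(\{|\zeta|\le2j\})$ are disjoint subsets of $\D$ and
\[
\phi_0\circ\Lambda_j=2\pi(\operatorname{Re}\zeta)^2+u_j+E_j,
\]
where $u_j$ is a harmonic polynomial and $\|E_j\|_{C^2(|\zeta|\le2j)}\le1/j$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $\D$ and supported in $\{|\zeta|<2\}$. For $j\ge j_0$, define $\phi$ on the $j$th disk by
\[
\phi\circ\Lambda_j=\phi_0\circ\Lambda_j+\chi(\zeta/j)\,(g-E_j),
\]
and let $\phi=\phi_0$ elsewhere. Then
\[
\Delta(\phi\circ\Lambda_j)=\chi(\zeta/j)\,\Delta\Phi+4\pi\big(1-\chi(\zeta/j)\big)+O(1/j).
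\]
For $j_0$ large, $\Delta\phi\asymp\Delta\phi_0$, so $\omega=e^{-\phi}\in\mathcal E$. Also $\phi-\phi_0$ is bounded.

Condition \eqref{copy} holds with $O_j=\{|\zeta|<j\}$, where $\tau\circ\Lambda_j\asymp r_j$. For $\zeta,\zeta'$ in a compact set and $j$ large, $d_\omega(\Lambda_j\zeta,\Lambda_j\zeta')\ge\sqrt{4\pi\alpha}\,|\zeta-\zeta'|$. If \eqref{expo} held, Lemma \ref{transfer}(ii) would give $|k(\zeta)|e^{-\Phi(\zeta)/2}\lesssim e^{-\sigma\sqrt{4\pi\alpha}\,|\zeta|}$ on $\C$. This contradicts Lemma \ref{periodic}.
\end{proof}

\section{Concluding remarks}

Condition \eqref{range} is necessary and sufficient for boundedness to hold for all weights whose slope is at most a given number. It is not necessary for each individual weight. For instance, $(1-|z|^2)^\beta$ with $\beta>0$ has slope $\beta^{-1/2}$, and its projection is bounded on $L^p(\omega^{p/2})$ for every $p$ by the Forelli--Rudin estimates. We have not characterized the functions $\tau\in\mathcal L$ for which every weight with $\Delta\phi\asymp\tau^{-2}$ has a bounded projection.

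\end{document}
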